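# A maximal-function proof of the Fredholm criterion for Toeplitz operators on doubling Fock spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Virtanen proved that a Toeplitz operator with a $VMO^1$ symbol is Fredholm on a doubling Fock space $F^p_\phi$, $0<p<\infty$, exactly when its Berezin transform is bounded and bounded away from zero near infinity. We give a short proof that treats all $p$ at once. Both implications follow from one pointwise inequality, which compares the Toeplitz operator with multiplication by the local mean of its symbol.

## 1. Introduction

Let $\phi$ be a subharmonic function on $\mathbb C$ whose Laplacian $\nu=\Delta\phi$ is a nonzero doubling measure. Let $\rho(z)$ be the unique radius with $\nu(D(z,\rho(z)))=1$, and put $D(z)=D(z,\rho(z))$. For $0<p<\infty$, let $L^p_\phi$ be the space of functions with
$$\|g\|=\|ge^{-\phi}\|_{L^p(dA)}<\infty,$$
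and let $F^p_\phi$ be its subspace of entire functions. With $K$ the reproducing kernel of $F^2_\phi$, the Toeplitz operator and the Berezin transform of a symbol $f$ are
$$T_fg(z)=\int f(w)g(w)K(z,w)e^{-2\phi(w)}\,dA(w),\qquad 
\tilde f(z)=\int f(w)\frac{|K(z,w)|^2}{K(z,z)}e^{-2\phi(w)}\,dA(w).$$

The local mean and mean oscillation of $f\in L^1_{\rm loc}$ are
$$\hat f(z)=\frac1{|D(z)|}\int_{D(z)}f\,dA,\qquad m_f(z)=\frac1{|D(z)|}\int_{D(z)}|f-\hat f(z)|\,dA .$$
Let $B_0$ denote the bounded functions on $\mathbb C$ that tend to $0$ at infinity. Then $f\in VMO^1$ means $m_f\in B_0$. An operator is *Fredholm* if it is bounded and has finite-dimensional kernel and cokernel.

**Theorem.** *Let $0<p<\infty$ and $f\in VMO^1$. The following are equivalent.*

* (i) *$T_f$ is Fredholm on $F^p_\phi$.*
* (ii) *$T_f$ is bounded on $F^p_\phi$ and its range has finite codimension.*
* (iii) *$0<\liminf_{z\to\infty}|\tilde f(z)|\le\limsup_{z\to\infty}|\tilde f(z)|<\infty$.*

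### Previous results

For bounded symbols and Gaussian weights, the criterion goes back to Berger and Coburn [3] and Stroethoff [15] when $p=2$. It was extended to $1<p<\infty$ by Al-Qabani and Virtanen [2] and by Fulsche and Hagger [6]. Hu and Virtanen [7] treated $VMO^1$ symbols and all $p$ when $\Delta\phi\simeq1$. Doubling weights with $p=2$ were considered in [1]; a gap in that argument is pointed out in [8].

The equivalence (i)$\Leftrightarrow$(iii) is the main theorem of Hu and Virtanen [8], whose proof is the only one I know in this generality. Besides the basic facts in Section 2 below, it uses:

* the decomposition $VMO^1=VO+VA^1$ and the theory of vanishing Carleson measures;
* estimates for the Bergman distance, lattices and interpolation, leading to boundedness and compactness theorems for Hankel operators;
* the description of the dual of $F^p_\phi$ for $p\le1$, and Fredholm theory in dual rich quasi-Banach spaces.

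It also treats small and large exponents separately.

### What is new

The contribution here is a proof that uses none of the listed tools and has no case distinction in $p$. It rests on the inequality
$$|T_fg-\hat f g|\,e^{-\phi}\ \lesssim\ m_f^{\,*}\cdot(ge^{-\phi})^*,$$
where $*$ is a maximal function of the type introduced by Fefferman and Stein [5] and Peetre [13]. Evaluating the inequality at a point gives necessity, and integrating it gives sufficiency. The formally weaker condition (ii) comes at no extra cost.

As in [15, 8], we invert $T_f$ modulo compact operators by means of a reciprocal symbol. However, we never use the Bergman projection $P$ as an operator on $L^p_\phi$. This matters for $p<1$. The arXiv version of [8] uses the boundedness of $g\mapsto P(\tilde fg)$ from $L^p_\phi$ to $F^p_\phi$ at this step, and that fails for $p<1$ because $L^p_\phi$ then has trivial dual.

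The only non-textbook result used without proof is the kernel estimate of Marzo and Ortega-Cerdà, which is also an input to [8].

**Kernel estimate** [11, Theorem 1.1 and Proposition 2.10]. *For every weight $\phi$ as above there is $\epsilon>0$ such that*
$$|K(z,w)|\lesssim\frac{e^{\phi(z)+\phi(w)}}{\rho(z)\rho(w)}\exp\Big(-\Big(\frac{|z-w|}{\rho(z)}\Big)^{\epsilon}\Big),\qquad K(z,z)\simeq\frac{e^{2\phi(z)}}{\rho(z)^2}.$$

Implied constants may depend on $\phi$, on $p$ and on fixed exponents. In Section 4 they may also depend on $f$.

## 2. Standard facts

The facts in this section are known (see [4, 10, 12, 8]) and do not involve the symbol. We include proofs to keep the paper self-contained. Put
$$\lambda(z,w)=1+\frac{|z-w|}{\rho(z)},\qquad\text{so that}\qquad\int\lambda(z,w)^{-3}\,dA(w)=\pi\rho(z)^2. \tag{1}$$

**(G) Geometry.** *The function $\rho$ is $1$-Lipschitz, and for some $\theta>0$,*
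$$\rho(z)/\rho(w)\le\lambda(w,z)\lesssim\lambda(z,w)^\theta .$$

*Proof.* There are $\alpha,\beta>0$ with
$$t^\alpha\lesssim\frac{\nu(D(z,tr))}{\nu(D(z,r))}\lesssim t^\beta\qquad(t\ge1). \tag{2}$$
For the upper bound, iterate the doubling condition. For the lower bound, iterate
$$\nu(D(z,3r))\ge\nu(D(z,r))+\nu(D(z+2r,r))\ge(1+c)\,\nu(D(z,r)).$$

With $R=\rho(z)+|z-w|$ we have $D(z)\subset D(w,R)\subset D(z,2R)$. The first inclusion gives $\rho(w)\le R$. By symmetry, this yields the Lipschitz property and the first inequality. Then (2) gives
$$\lambda(w,z)^\alpha\le(2R/\rho(w))^\alpha\lesssim\nu(D(w,R))\le\nu(D(z,2R))\lesssim\lambda(z,w)^\beta.\qquad\square$$

By (G), $\lambda(z,w)\to\infty$ when either variable tends to infinity and the other stays bounded. In particular, $D(z)$ leaves every compact set as $z\to\infty$. The Lipschitz property also shows that, for $x$ in the half-size disc $D'(w)=D(w,\rho(w)/2)$ and any $z$,
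$$w\in D(x),\quad\rho(x)\simeq\rho(w),\quad\lambda(x,z)\le2\lambda(w,z),\quad\lambda(z,x)\le2\lambda(z,w). \tag{3}$$
Finally, (G) and the kernel estimate give, for every $L>0$,
$$|K(z,w)|e^{-\phi(z)-\phi(w)}\lesssim\rho(z)^{-2}\lambda(z,w)^{-L}. \tag{K}$$

**(S) Submean inequality.** *The weight $\phi$ is locally bounded, and for entire $g$,*
$$|g(w)e^{-\phi(w)}|^p\lesssim\rho(w)^{-2}\int_{D'(w)}|ge^{-\phi}|^p\,dA .$$

*Proof.* By Jensen's formula and (2), the mean of $\phi$ on a circle of radius $r\le\rho(w)$ about $w$ exceeds $\phi(w)$ by
$$\frac1{2\pi}\int_0^r\nu(D(w,t))\frac{dt}t\lesssim\int_0^{\rho(w)}\Big(\frac t{\rho(w)}\Big)^\alpha\frac{dt}t=\frac1\alpha .$$
So the mean of $\phi$ on $D'(w)$ is at most $\phi(w)+C$. Since $\phi$ is locally integrable and locally bounded above, it is locally bounded. Since $\log|g|$ is subharmonic, the value of $\log|ge^{-\phi}|^p$ at $w$ is at most $pC$ plus its mean on $D'(w)$. Exponentiate and use Jensen's inequality. $\square$

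Thus bounded subsets of $F^p_\phi$ are locally uniformly bounded, and $F^p_\phi$ is closed in $L^p_\phi$.

**(R) Reproducing formula.** *For $g\in F^p_\phi$,*
$$g(z)=\int g(w)K(z,w)e^{-2\phi(w)}\,dA(w).$$

*Proof.* By (S) and (G), $|g(w)|e^{-\phi(w)}\lesssim\|g\|(1+|w|)^{2\theta/p}$. Hence $F^p_\phi\subset F^2_\psi$, where $\psi(w)=\phi(w)+k\log(1+|w|^2)$ and $k$ is large.

The measure $\Delta\psi=\nu+4k(1+|w|^2)^{-2}dA$ is doubling. Indeed, if $4r\le1+|a|$, the added density is comparable to a constant on $D(a,2r)$. Otherwise $D(a,4r)\supset D(0,1)$, so $\nu(D(a,r))\gtrsim1$, while the added measure has finite total mass.

By (K) for the weight $\psi$, the reproducing kernels of $F^2_\psi$ belong to $F^2_\phi$, so they satisfy the formula. They span a dense subspace of $F^2_\psi$. For fixed $z$, both sides of the formula are continuous functionals of $g\in F^2_\psi$, the right side by (K) and Cauchy–Schwarz. So the formula holds on all of $F^2_\psi$. $\square$

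**(F) Riesz's theorem.** *If $Q$ is compact on $F^p_\phi$, then $I-Q$ is Fredholm.*

*Proof.* Let $B$ be the unit ball, and cover $Q(B)$ by finitely many sets $e_i+\frac12B$. Any $x_0\in B$ equals $(I-Q)x_0+e_{i_0}+\frac12x_1$ for some $x_1\in B$. Iterating gives
$$x_0=(I-Q)\sum_{j\ge0}2^{-j}x_j+\sum_{j\ge0}2^{-j}e_{i_j}.$$
The series converge because $\|\cdot\|^{\min(p,1)}$ is subadditive. So the range of $I-Q$ and the $e_i$ span the space. The same argument, run in the closed subspace $\ker(I-Q)$, shows that this subspace is finite-dimensional. $\square$

## 3. The maximal function and the main inequality

Fix $N=3\theta/p$. For a function $u$ on $\mathbb C$ and for $g\in F^p_\phi$, define
$$u^*(z)=\sup_{w\in\mathbb C}|u(w)|\,\lambda(z,w)^{-N},\qquad Mg=(ge^{-\phi})^* .$$
The function $u^*$ is lower semicontinuous, and $|u|\le u^*\le\sup|u|$. Since $\lambda(z,w)\to\infty$ as $z\to\infty$, uniformly for bounded $w$,
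$$u\in B_0\ \Longrightarrow\ u^*\in B_0. \tag{4}$$

**Lemma 1.** (a) *For $g\in F^p_\phi$ we have $Mg(z)\lesssim\rho(z)^{-2/p}\|g\|$ and $\|Mg\|_{L^p}\lesssim\|g\|$.*

(b) *If $\eta\in B_0$ and a linear map $A:F^p_\phi\to L^p_\phi$ satisfies $|Ag|e^{-\phi}\le\eta\,Mg$ for all $g$, then $A$ is compact.*

*Proof.* (a) Let $u=|g|e^{-\phi}$. By (S) and (G),
$$u(w)\lambda(z,w)^{-N}\lesssim\|g\|\rho(w)^{-2/p}\lambda(z,w)^{-3\theta/p}\lesssim\|g\|\rho(z)^{-2/p}\lambda(z,w)^{-\theta/p}. \tag{5}$$
This gives the first bound. Next, $\lambda(z,w)^{-Np}\lesssim\lambda(w,z)^{-3}$ by (G), so (S) and (3) give
$$u(w)^p\lambda(z,w)^{-Np}\lesssim\int_{D'(w)}u(x)^p\rho(x)^{-2}\lambda(x,z)^{-3}\,dA(x).$$
Enlarge the domain of integration to $\mathbb C$, take the supremum over $w$, and integrate in $z$ using (1). This gives the second bound.

(b) By Montel's theorem and Fatou's lemma, every bounded sequence in $F^p_\phi$ has a subsequence converging locally uniformly to an element of $F^p_\phi$. So it suffices to show that $\|Ag_j\|\to0$ whenever $\|g_j\|\le1$ and $g_j\to0$ locally uniformly.

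Fix $R$. For $|z|\le R$, estimate (5) shows that the terms with large $|w|$ in the supremum defining $Mg_j(z)$ are small, uniformly in $j$ and $z$. Hence $Mg_j\to0$ uniformly on $\{|z|\le R\}$. By (a),
$$\limsup_{j}\|Ag_j\|\lesssim\sup_{|z|>R}|\eta(z)|.$$
Now let $R\to\infty$. $\square$

**Lemma 2.** *Let $f\in VMO^1$ and $s=N+\theta+1$. Then*
$$|\hat f(w)-\hat f(z)|\lesssim m_f^*(z)\,\lambda(z,w)^s. \tag{6}$$
*For every $g\in F^p_\phi$, the integral $T_fg$ converges absolutely, defines an entire function, and satisfies*
$$|T_fg(z)-\hat f(z)g(z)|\,e^{-\phi(z)}\lesssim m_f^*(z)\,Mg(z). \tag{7}$$

*Proof.* We begin with the usual chaining argument for mean oscillation. If $|x-y|\le\rho(x)/4$, then $D'(x)$ lies in both $D(x)$ and $D(y)$, and the three discs have comparable areas. Comparing $\hat f(x)$ and $\hat f(y)$ with the mean of $f$ on $D'(x)$ gives
$$|\hat f(x)-\hat f(y)|\lesssim m_f(x)+m_f(y).$$

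Write $\Lambda=\lambda(z,w)$. The segment $[z,w]$ has length at most $\Lambda\rho(z)$. Each of its points $x$ has $\lambda(z,x)\le\Lambda$, and therefore
$$\rho(x)\gtrsim\rho(z)\Lambda^{-\theta},\qquad m_f(x)\le m_f^*(z)\Lambda^N.$$
So the segment can be crossed in $O(\Lambda^{\theta+1})$ steps of the above kind, each changing $\hat f$ by $O(m_f^*(z)\Lambda^N)$. This proves (6).

Fix $z$ and let $v=|f-\hat f(z)|$. By (6),
$$\hat v(x)\le m_f(x)+|\hat f(x)-\hat f(z)|\lesssim m_f^*(z)\lambda(z,x)^s.$$
Using (3), Tonelli's theorem and (1), we obtain
$$
\begin{aligned}
\int\frac{v(w)\,dA(w)}{\lambda(z,w)^{s+3}}
&\lesssim\int v(w)\int_{D'(w)}\frac{dA(x)}{|D(x)|\,\lambda(z,x)^{s+3}}\,dA(w)\\
&\le\int\frac{\hat v(x)\,dA(x)}{\lambda(z,x)^{s+3}}\ \lesssim\ m_f^*(z)\rho(z)^2 .
\end{aligned}\tag{8}
$$
On the other hand, $|g(w)|e^{-\phi(w)}\le Mg(z)\lambda(z,w)^N$. So (K) with $L=N+s+3$ gives
$$|g(w)K(z,w)|e^{-2\phi(w)}\lesssim e^{\phi(z)}Mg(z)\,\rho(z)^{-2}\lambda(z,w)^{-s-3}. \tag{9}$$

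For $z$ in a compact set, (9) bounds the integrand of $T_fg(z)$ by a constant times $|f(w)|(1+|w|)^{-s-3}$. This is integrable, by (8) at $z=0$. Hence $T_fg$ converges absolutely and is entire. Finally, by (R),
$$T_fg(z)-\hat f(z)g(z)=\int\big(f(w)-\hat f(z)\big)g(w)K(z,w)e^{-2\phi(w)}\,dA(w),$$
and (7) follows from (9) and (8). $\square$

## 4. Proof of the Theorem

Consider the normalized evaluations
$$\ell_z(g)=\rho(z)^{2/p}e^{-\phi(z)}g(z).$$
By (S), every $g\in F^p_\phi$ satisfies $|\ell_z(g)|\lesssim\|g\|$, and $\ell_z(g)\to0$ as $z\to\infty$. By (7) and Lemma 1(a),
$$|\ell_z(T_fg)-\hat f(z)\ell_z(g)|\lesssim m_f^*(z)\|g\|. \tag{10}$$

Let $k_z$ be the multiple of $K(\cdot,z)$ with $\ell_z(k_z)=1$. By (K) and the estimate for $K(z,z)$,
$$|k_z(w)e^{-\phi(w)}|^p\lesssim\rho(z)^{-2}\lambda(z,w)^{-3},$$
so $\|k_z\|\lesssim1$ by (1). The definitions give $\tilde f(z)=\ell_z(T_fk_z)$. Taking $g=k_z$ in (10) shows that $|\tilde f-\hat f|\lesssim m_f^*$, and $m_f^*\in B_0$ by (4). Since $\hat f$ is continuous, (iii) is therefore equivalent to

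* (iii′) *$\hat f$ is bounded and $\liminf_{z\to\infty}|\hat f(z)|>0$.*

**(i)$\Rightarrow$(ii)** holds by definition.

**(ii)$\Rightarrow$(iii′).** We have $|\tilde f(z)|=|\ell_z(T_fk_z)|\lesssim\|T_f\|$, so $\hat f$ is bounded.

Choose $e_1,\dots,e_d\in F^p_\phi$ such that $(g,c)\mapsto T_fg+\sum c_ie_i$ maps $F^p_\phi\times\mathbb C^d$ onto $F^p_\phi$. A continuous linear surjection between $F$-spaces is open [14, Chapter 2]; no local convexity is needed. Hence we can write
$$k_z=T_fg_z+\sum_ic_i(z)e_i,\qquad\|g_z\|+\sum_i|c_i(z)|\lesssim1 .$$
Apply $\ell_z$ and use (10):
$$1\lesssim|\hat f(z)|+m_f^*(z)+\sum_i|\ell_z(e_i)| .$$
The last two terms tend to $0$ as $z\to\infty$, so $\liminf|\hat f(z)|>0$.

**(iii′)$\Rightarrow$(i).** For any $b\in VMO^1$, the map
$$A_bg=T_bg-\hat b g$$
is compact from $F^p_\phi$ to $L^p_\phi$, by (7), (4) and Lemma 1(b). Since $T_bg$ is entire, $T_b$ is bounded on $F^p_\phi$ whenever $\hat b$ is bounded. In particular, $T_f$ is bounded.

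Choose $R,c>0$ with $|\hat f(z)|\ge c$ for $|z|\ge R$. Let $h=1/\hat f$ on that set and $h=0$ elsewhere, so that $h$ is bounded. For large $|z|$ the disc $D(z)$ lies in that set, and (6) gives
$$\sup_{w\in D(z)}|h(w)-h(z)|\le c^{-2}\sup_{w\in D(z)}|\hat f(w)-\hat f(z)|\lesssim m_f^*(z)\to0 .$$
Hence $h\in VMO^1$ and $\hat h-h\in B_0$. It follows that $T_h$ is bounded and $\hat f\hat h-1\in B_0$. Now
$$
\begin{aligned}
T_fT_hg-g&=A_fT_hg+\hat f\,A_hg+(\hat f\hat h-1)g,\\
T_hT_fg-g&=A_hT_fg+\hat h\,A_fg+(\hat f\hat h-1)g .
\end{aligned}
$$
Each term on the right defines a compact map from $F^p_\phi$ to $L^p_\phi$; for the last term, use Lemma 1(b) and $|g|e^{-\phi}\le Mg$. The left sides take values in the closed subspace $F^p_\phi$, so $T_fT_h-I$ and $T_hT_f-I$ are compact on $F^p_\phi$.

By (F), both products are Fredholm. Since $\ker T_f\subset\ker T_hT_f$ and $\operatorname{ran}T_f\supset\operatorname{ran}T_fT_h$, the operator $T_f$ is Fredholm. $\blacksquare$

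## 5. A remark on several variables

Hu and Virtanen [8, Section 5] conjectured that their theorem extends to $\mathbb C^n$. Sections 3 and 4 use the dimension only through the exponents $2$ and $3$, which become $2n$ and $2n+1$.

A recent preprint of Liu, Wang and Zeng [9] supplies kernel estimates for a suitable class of weights. These are the plurisubharmonic $\phi$ at bounded distance from a $C^2$ function $\phi_0$ such that $\nu=(i\partial\bar\partial\phi_0)^n$ is doubling and
$$i\partial\bar\partial\phi_0\simeq\rho_0^{-2}\,i\partial\bar\partial|z|^2,\qquad \rho_0(w)\simeq\rho_0(z)\ \text{ for }|w-z|<\rho_0(z).$$
Define $\rho$ from $\nu$ as before, using balls. The background facts carry over as follows.

* The proofs of (2), (G) and (F) are unchanged, and (2) gives $\rho\simeq\rho_0$.
* The bound on means of $\phi$ needed for (S) follows from $\Delta\phi_0\lesssim\rho^{-2}$.
* Estimate (K) and the diagonal estimate follow from [9, Theorem 1.2 and Lemma 2.3].
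* The weight $\psi$ in the proof of (R) stays in the class. Indeed, $\rho(z)\lesssim1+|z|$ gives $0\le i\partial\bar\partial\log(1+|z|^2)\lesssim\rho^{-2}\,i\partial\bar\partial|z|^2$.

So, granting the estimates of that preprint, the Theorem holds for these weights on $\mathbb C^n$ and all $0<p<\infty$. Nothing in Sections 1–4 depends on [9].

## References

1. A. Al-Qabani, T. Hilberdink, J. A. Virtanen, Fredholm theory of Toeplitz operators on doubling Fock Hilbert spaces, *Math. Scand.* 126 (2020), 593–602.
2. A. Al-Qabani, J. A. Virtanen, Fredholm theory of Toeplitz operators on standard weighted Fock spaces, *Ann. Acad. Sci. Fenn. Math.* 43 (2018), 769–783.
3. C. A. Berger, L. A. Coburn, Toeplitz operators on the Segal–Bargmann space, *Trans. Amer. Math. Soc.* 301 (1987), 813–829.
4. M. Christ, On the $\bar\partial$ equation in weighted $L^2$ norms in $\mathbb C^1$, *J. Geom. Anal.* 1 (1991), 193–230.
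5. C. Fefferman, E. M. Stein, $H^p$ spaces of several variables, *Acta Math.* 129 (1972), 137–193.
6. R. Fulsche, R. Hagger, Fredholmness of Toeplitz operators on the Fock space, *Complex Anal. Oper. Theory* 13 (2019), 375–403.
7. Z. Hu, J. A. Virtanen, Fredholm Toeplitz operators with VMO symbols and the duality of generalized Fock spaces with small exponents, *Proc. Roy. Soc. Edinburgh Sect. A* 150 (2020), 3163–3186.
8. Z. Hu, J. A. Virtanen, Fredholm Toeplitz operators on doubling Fock spaces, *J. Geom. Anal.* 32 (2022), Paper 106; arXiv:2110.00743.
9. G. Liu, X. Wang, Z. Zeng, Bergman kernels and Hankel operators on weighted Fock spaces in several complex variables, preprint (2026), arXiv:2609.26810.
10. N. Marco, X. Massaneda, J. Ortega-Cerdà, Interpolating and sampling sequences for entire functions, *Geom. Funct. Anal.* 13 (2003), 862–914.
11. J. Marzo, J. Ortega-Cerdà, Pointwise estimates for the Bergman kernel of the weighted Fock space, *J. Geom. Anal.* 19 (2009), 890–910.
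12. R. Oliver, D. Pascuas, Toeplitz operators on doubling Fock spaces, *J. Math. Anal. Appl.* 435 (2016), 1426–1457.
13. J. Peetre, On spaces of Triebel–Lizorkin type, *Ark. Mat.* 13 (1975), 123–130.
14. W. Rudin, *Functional Analysis*, 2nd ed., McGraw-Hill, 1991.
15. K. Stroethoff, Hankel and Toeplitz operators on the Fock space, *Michigan Math. J.* 39 (1992), 3–16.
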